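\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Arbitrarily flat large-Chern-number bands at fixed $N$\\ in square-lattice systems with SU($N$) gauge fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Homogeneous SU($N$) gauge fields on the square lattice produce isolated bands with Chern number $|C|=N$ that become flat as $N\to\infty$. We show that, once a uniform on-site matrix is added, the ratio of bandwidth $W$ to gap $\Delta$ can be made arbitrarily small at \emph{fixed} $N$, with a Chern number of order $N^2$. We start from an explicit three-component nearest-neighbor model whose lowest band has $|C|=1$ and $W/\Delta\le\Lambda^{-2}$ for every value of a parameter $\Lambda$. This refutes the expectation that finite-range hopping limits the flatness ratio of a Chern band. Three components are the minimum, since two-component nearest-neighbor Chern bands obey the sharp bound $W\ge\Delta$. With $N$ components we obtain arbitrarily flat bands with $|C|\simeq N^2/8$, and quadratic growth is optimal. With a smaller prefactor, the Berry curvature is also uniform and the quantum geometry ideal, to any prescribed accuracy. These bands can be realized in SU($N$) gauge fields, including the one derived from the Hofstadter model. The unavoidable price is a gap that is small compared with the total width of the spectrum. All results are derived analytically.
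\end{abstract}

\maketitle

\section{Introduction}

A Chern band is the lattice counterpart of a Landau level~\cite{TKNN}. When its width $W$ is much smaller than its gap $\Delta$, interactions can dominate the kinetic energy without mixing bands, which favors fractional Chern insulators~\cite{Tang,Sun,Neupert}. Two further properties are usually sought. Uniform Berry curvature and an ideal quantum metric bring the band closer to a Landau level~\cite{Roy}, while a Chern number $|C|>1$ gives access to phases that a single Landau level cannot host~\cite{Liu}.

Multicomponent cold atoms offer a route to such bands. Barnett, Boyd, and Galitski related homogeneous SU($N$) gauge fields on the square lattice to the Hofstadter model~\cite{Barnett}. Zhong and Yan recently studied this family for general $N$~\cite{ZY}. They found that the outermost bands have $|C|=N$ and become flatter, with more uniform Berry curvature, as $N$ grows. Earlier multiorbital and multilayer models also give flat bands whose Chern number is linear in the number of orbitals~\cite{Yang,Trescher}, with a flatness ratio that grows exponentially with $N$ in Ref.~\cite{Yang}. For odd $N$ the middle band of Ref.~\cite{ZY} has $|C|=N(N-1)$, but at large $N$ it is much wider than its gap~\cite{Lacki}.

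In these constructions, $W/\Delta\to0$ requires $N\to\infty$. This appears natural in view of the theorem of Chen \textit{et al.}: an isolated, exactly flat band of a periodic finite-range Hamiltonian has $C=0$~\cite{Chen}. The theorem has been taken to imply that $\Delta/W$ cannot be arbitrarily large for a Chern band with finite-range hopping~\cite{LCT}, and the dependence of the attainable flatness on the range has been studied in Refs.~\cite{LAT,Kruchkov}. Exactly flat bands with $C\ne0$ do exist if they touch another band~\cite{DR,Li,LHF}, but these critical flat bands have $\Delta=0$.

In this work, we show that neither large $N$ nor long-range hopping is needed. Consider the nearest-neighbor (NN) Hamiltonians with $N$ components per site,
\begin{equation}
\cH(\bk)=M+\sum_{\mu=x,y}\left(T_\mu e^{ik_\mu}+{\rm H.c.}\right),
\label{eq:NN}
\end{equation}
with bands $E_1\le\dots\le E_N$, and define
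\begin{equation}
W=\max E_1-\min E_1,\quad \Delta=\min E_2-\max E_1 .
\end{equation}
We call a sequence of such Hamiltonians \emph{arbitrarily flat} if $N$ and the Chern number $C$ of the lowest band are fixed, $\Delta>0$, and $W/\Delta\to0$. Let $C_*(N)$ be the largest $|C|$ of such a sequence. Our main result is that $C_*(2)=0$, that $C_*(N)\ge1$ for $N\ge3$, and that
\begin{equation}
2\Big\lfloor\frac{N-1}{4}\Big\rfloor\Big\lfloor\frac{N+1}{4}\Big\rfloor\le C_*(N)\le4(N-1)^2 .
\label{eq:main}
\end{equation}
Quadratic growth persists when nearly ideal quantum geometry is required, and when the hopping is exactly that of Ref.~\cite{ZY}, so that only $M$ is adjustable.

Section~\ref{II} presents the three-component model and excludes two components. Section~\ref{III} treats general $N$ and the quantum geometry. Section~\ref{IV} realizes the models with SU($N$) gauge fields, and Sec.~\ref{V} discusses the cost of the construction.

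\section{Model of an arbitrarily flat Chern band}\label{II}

\subsection{Three components}

We introduce the NN form factors
\begin{gather}
u=\sin k_x+i\sin k_y,\qquad d=\cos k_y-\cos k_x,\nonumber\\
m=2-\cos k_x-\cos k_y .
\end{gather}
They satisfy
\begin{equation}
2|u|^2+d^2=m(4-m),\qquad |d|\le m .
\label{eq:id}
\end{equation}
For $\Lambda>0$, our model is
\begin{equation}
\cH_\Lambda(\bk)=
\begin{pmatrix}
2m&-2u&0\\
-2u^*&4-m&-\Lambda d\\
0&-\Lambda d&\Lambda^2m+4
\end{pmatrix}.
\label{eq:model}
\end{equation}
We show that, at every momentum,
\begin{equation}
0\le E_1\le\frac{4}{1+\Lambda^2},\qquad E_2\ge4 .
\label{eq:bounds}
\end{equation}

At $\Gamma=(0,0)$ the matrix is ${\rm diag}(0,4,4)$. Elsewhere $m>0$, and we use the trial vector $v=(u,m,d/\Lambda)^T$. Equation~\eqref{eq:id} gives $\cH_\Lambda v=(0,0,4d/\Lambda)^T$, so
\begin{equation}
E_1\le\frac{4d^2/\Lambda^2}{|u|^2+m^2+d^2/\Lambda^2}\le\frac{4}{1+\Lambda^2}.
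\end{equation}
The same identity yields
\begin{align}
\det(\cH_\Lambda-4)&=-16\Lambda^2(1-\cos k_x)(1-\cos k_y),\nonumber\\
\det\cH_\Lambda&=8d^2 .
\end{align}
Off the axes $k_x=0$ and $k_y=0$, the first determinant is negative, while $E_1<4$ and $E_3\ge\Lambda^2m+4>4$. Hence $E_2>4$ there, and $E_2\ge4$ everywhere by continuity. The second determinant then gives $E_1\ge0$, which proves Eq.~\eqref{eq:bounds}. Consequently
\begin{equation}
\Delta\ge\frac{4\Lambda^2}{1+\Lambda^2},\qquad \frac{W}{\Delta}\le\frac1{\Lambda^2}.
\label{eq:flat}
\end{equation}

To find the Chern number, we count the vortices of the second component of the lowest eigenvector $\phi$. If $\phi_2=0$, the third row of the eigenvalue equation gives $\phi_3=0$. The other rows then give $u=0$ and $E_1=2m$. At the three zeros of $u$ other than $\Gamma$ we have $2m\ge4>E_1$, so $\phi_2$ vanishes only at $\Gamma$. Near that point $\phi_1\ne0$ and
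\begin{equation}
\left[4-m-E_1-\frac{\Lambda^2d^2}{\Lambda^2m+4-E_1}\right]\phi_2=2u^*\phi_1 .
\end{equation}
The bracket tends to $4$, so $\phi_2/\phi_1\simeq(k_x-ik_y)/2$ is a unit vortex. Therefore $|C|=1$ for all $\Lambda$. The reflection $k_y\to-k_y$ reverses the sign of $C$.

The mechanism is simple. Without the constant $4$ in the last diagonal entry, $v$ is an exact zero mode. It forms a critical flat band of the kind studied in Refs.~\cite{Li,LHF}, touching the next band at $\Gamma$. The state it touches is purely the third component, whereas the weight of that component in the flat band is at most $1/(1+\Lambda^2)$. An on-site energy for the third component thus opens a finite gap and hardly disperses the flat band. For example, $\Lambda=10$ guarantees $\Delta/W\ge100$, with all hopping amplitudes below $13\Delta$.

\subsection{Two components}

We next prove that every two-component NN band with $\Delta>0$ and $C\ne0$ obeys
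\begin{equation}
W\ge\Delta .
\label{eq:two}
\end{equation}
The Hamiltonian can be written as
\begin{equation}
\cH=\varepsilon(k_x)+\varepsilon'(k_y)+[\mathbf a(k_x)-\mathbf b(k_y)]\cdot\bm\sigma ,
\end{equation}
where $\mathbf a$ and $\mathbf b$ trace disjoint, possibly degenerate, ellipses in $\mathbb R^3$. Up to a sign, $C$ is their linking number~\cite{LAT}.

If $C\ne0$, then $\mathbf a$ is nondegenerate and $\mathbf b$ has points on both sides of its plane. Thus $\mathbf b$ crosses that plane twice, in opposite directions, and exactly one crossing lies inside $\mathbf a$. The line through the two crossings meets $\mathbf a$ twice. In a length coordinate along this line, the points $a_i$ of the first ellipse and $b_j$ of the second are ordered as $a_1<b_1<a_2<b_2$.

At the four corresponding momenta, the lower band has energies $e_{ij}=\varepsilon_i+\varepsilon'_j-|a_i-b_j|$, and
\begin{equation}
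e_{11}+e_{22}-e_{12}-e_{21}=2(a_2-b_1).
\end{equation}
The upper band at the momentum labeled $21$ therefore lies at $e_{21}+2(a_2-b_1)=e_{11}+e_{22}-e_{12}$. Since $e_{22}\le\max E_1$, we obtain $\Delta\le e_{11}-e_{12}\le W$.

The bound is sharp. Take $\mathbf a-\mathbf b=(\sin k_x,\sin k_y,1+\cos k_x+\cos k_y)$, which has $|C|=1$, and $\varepsilon+\varepsilon'=(\cos k_x+\cos k_y)/2$. With $X=1+\cos k_x$ and $Y=1+\cos k_y$, the bands are
\begin{equation}
E_{1,2}=\tfrac12(X+Y)-1\mp\sqrt{1+2XY}.
\end{equation}
For $X,Y\in[0,2]$ we have $\sqrt{XY}\le(X+Y)/2\le1+XY/4$. This gives $-2\le E_1\le-1$ and $E_2\ge0$, and all three values are attained. Hence $W=\Delta=1$.

\section{General $N$: band topology and quantum geometry}\label{III}

\subsection{Auxiliary components}

We use two elementary tools, both instances of the standard Schur-complement technique.

\emph{Elimination.} Let $A$, $B$, and $D$ be finite-range Bloch matrices, where $A$ is Hermitian of size $n\ge2$ and $D(\bk)>0$ for all $\bk$. Define
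\begin{equation}
\mathcal K_\lambda=\begin{pmatrix}A&\lambda B^\dagger\\ \lambda B&\lambda^2D\end{pmatrix},
\qquad h=A-B^\dagger D^{-1}B .
\label{eq:schur}
\end{equation}
Equivalently, $\phi^\dagger h\phi$ is the minimum of the quadratic form of $\mathcal K_1$ over the auxiliary amplitudes. The hopping range of $\mathcal K_\lambda$ does not depend on $\lambda$.

Fix $c>0$ such that $h+c>0$. Then $\mathcal K_\lambda+c>0$, and the upper diagonal block of its inverse is $[A+c-B^\dagger(D+c/\lambda^2)^{-1}B]^{-1}$. The other blocks are $O(1/\lambda)$. Thus
\begin{equation}
(\mathcal K_\lambda+c)^{-1}\to(h+c)^{-1}\oplus0\qquad(\lambda\to\infty),
\label{eq:limit}
\end{equation}
uniformly in $\bk$ and with all derivatives. The lowest $n$ bands converge to those of $h$, and the others move to $+\infty$. If the lowest band of $h$ is isolated, its projector converges with all derivatives, by the contour-integral formula. Hence $W$, $\Delta$, the Berry curvature, and the quantum metric converge, and the Chern numbers agree for large $\lambda$.

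The same argument applies if we instead add an on-site energy $\lambda\to\infty$ to the auxiliary components of any Hamiltonian. The limit is then simply its block $A$. In particular, $N$ can always be increased by adding decoupled components of high energy.

\emph{Chains.} Let $\bm\delta_1,\dots,\bm\delta_\ell$ be NN steps with sum $\mathbf R$. Rephasing the amplitudes and using the Cauchy--Schwarz inequality gives
\begin{equation}
|z_0-e^{i\mathbf R\cdot\bk}z_\ell|^2
=\ell\min_{z_1,\dots,z_{\ell-1}}\sum_{j=1}^{\ell}|z_{j-1}-e^{i\bm\delta_j\cdot\bk}z_j|^2 .
\label{eq:chain}
\end{equation}
The sum is an NN form, and it is positive definite in the $\ell-1$ new amplitudes. A hopping term $Te^{i\mathbf R\cdot\bk}+{\rm H.c.}$ is a sum of ${\rm rank}\,T$ squares like the left-hand side, minus an on-site term. It can therefore be replaced by NN hopping at the cost of
\begin{equation}
(|R_x|+|R_y|-1)\,{\rm rank}\,T
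\label{eq:cost}
\end{equation}
auxiliary components. The Schur complement of the enlarged model is exactly the original Hamiltonian.

\subsection{Chern numbers of order $N^2$}

Composing a Hamiltonian with an integer linear map of the Brillouin zone leaves $W$ and $\Delta$ unchanged and multiplies $C$ by the determinant of the map~\cite{UB}. The number of components needed for the chains grows only linearly with the entries of the map. This is the origin of the quadratic growth.

To obtain the coefficient in Eq.~\eqref{eq:main}, we write our model as a sum of squares. For signs $\xi,\eta=\pm1$, let
\begin{align}
F_{\xi\eta}&=\phi_1+\tfrac12(\eta-i\xi)\phi_2-\tfrac12\Lambda(\eta+i\xi)\phi_3,\nonumber\\
f_{\xi\eta}&=\tfrac12\big(\sqrt2\,\xi\eta,\ \eta+i\xi\big)^T .
\end{align}
Then
\begin{equation}
\phi^\dagger\cH_\Lambda(\mathbf q)\phi=
\Big\|\sum_{\xi,\eta}e^{i(\xi q_x+\eta q_y)/2}F_{\xi\eta}f_{\xi\eta}\Big\|^2+4|\phi_3|^2 .
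\label{eq:sos}
\end{equation}
To check this, note that $f_{\xi\eta}$ and $f_{-\xi,-\eta}$ are orthonormal, which removes diagonal hopping. The remaining overlaps are $f_{-,\eta}^\dagger f_{+,\eta}=(i\eta-1)/2$ and $f_{\xi,-}^\dagger f_{\xi,+}=-(1+i\xi)/2$. Expanding the square gives $M={\rm diag}(4,2,2\Lambda^2+4)$ and
\begin{align}
T_x&=\frac12\begin{pmatrix}-2&2i&0\\2i&1&\Lambda\\0&\Lambda&-\Lambda^2\end{pmatrix},\nonumber\\
T_y&=\frac12\begin{pmatrix}-2&-2&0\\2&1&-\Lambda\\0&-\Lambda&-\Lambda^2\end{pmatrix},
\end{align}
in agreement with Eq.~\eqref{eq:model}. Both hopping matrices have rank two.

For positive integers $r_1$ and $r_2$, we now set
\begin{equation}
q_x=r_1k_x+r_2k_y,\qquad q_y=r_1k_x-r_2k_y .
\end{equation}
The lowest band of $\cH_\Lambda(\mathbf q(\bk))$ has $|C|=2r_1r_2$. In Eq.~\eqref{eq:sos}, the terms with $\eta=\xi$ form a vector $x$ that depends only on $k_x$. Those with $\eta=-\xi$ form a vector $y$ that depends only on $k_y$. We introduce two auxiliary amplitudes $\chi\in\mathbb C^2$ and use
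\begin{equation}
\|x+y\|^2=2\min_\chi\big(\|\chi-x\|^2+\|\chi+y\|^2\big).
\end{equation}
In the two orthonormal bases, Eq.~\eqref{eq:sos} becomes the minimum over $\chi$ of
\begin{align}
4|\phi_3|^2&+2\sum_{\xi}\big|f_{\xi\xi}^\dagger\chi-e^{i\xi r_1k_x}F_{\xi\xi}\big|^2\nonumber\\
&+2\sum_{\xi}\big|f_{\xi,-\xi}^\dagger\chi+e^{i\xi r_2k_y}F_{\xi,-\xi}\big|^2 .
\end{align}
Replacing each of the last four squares by a chain, Eq.~\eqref{eq:chain}, gives an NN Hamiltonian with
\begin{equation}
N=5+2(r_1-1)+2(r_2-1)=2r_1+2r_2+1
\end{equation}
components. Its auxiliary block is positive definite: for $\phi=0$, the form vanishes only if all chain amplitudes and $\chi$ vanish. Its Schur complement is $\cH_\Lambda(\mathbf q(\bk))$.

By Eqs.~\eqref{eq:flat} and \eqref{eq:limit}, for each $\Lambda$ and sufficiently large $\lambda$, the lowest band has
\begin{equation}
|C|=2r_1r_2,\qquad W/\Delta\le2/\Lambda^2 .
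\end{equation}
The choice $r_1=\lfloor(N-1)/4\rfloor$ and $r_2=\lfloor(N+1)/4\rfloor$, with one decoupled component for even $N$, proves the lower bound in Eq.~\eqref{eq:main}. For $N=13$, $21$, and $41$ it gives $|C|=18$, $50$, and $200$. The upper bound is derived in Appendix~\ref{A}.

Every prescribed Chern number can be reached with the same scaling. For $C\ne0$, set $a=\lceil\sqrt{|C|}\,\rceil$, $b=\lceil|C|/a\rceil\le a$, and $j=ab-|C|<a$. The map $\mathbf q=(ak_x+jk_y,\,k_x+bk_y)$ has determinant $|C|$. By Eq.~\eqref{eq:cost}, the NN model needs $3+2(a+j-1)+2b\le6\lceil\sqrt{|C|}\,\rceil-1$ components.

\subsection{Berry curvature and quantum metric}

For a band projector $P$, the Berry curvature and the quantum metric are
\begin{equation}
\Omega=i\tr P[\partial_xP,\partial_yP],\qquad g_{\mu\nu}=\tfrac12\tr\partial_\mu P\,\partial_\nu P .
\end{equation}
The average of $\Omega$ is $C/2\pi$, and $\tr g\ge|\Omega|$, with equality for an ideal band~\cite{Roy}. Finite-range Chern bands cannot be exactly ideal~\cite{Zhao}, but the following holds.

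\emph{For every $\gamma>0$ there is $c_\gamma>0$ such that, for all sufficiently large $N$, there is an arbitrarily flat $N$-component NN sequence with}
\begin{equation}
|C|\ge c_\gamma N^2,\quad
\Big|\frac{2\pi\Omega}{C}-1\Big|<\gamma,\quad
\tr g<(1+\gamma)|\Omega|
\label{eq:geom}
\end{equation}
\emph{at every momentum.}

We start from a known, geometrically flat projector built from theta functions~\cite{MO}. Let $P_0$ project onto the vector with $n$ components
\begin{equation}
\vartheta_j=\sum_{l\equiv j\ ({\rm mod}\ n)}e^{-\pi l^2/n+l(k_y+ik_x)} .
\end{equation}
A reciprocal lattice translation multiplies all components by a common factor, so $P_0$ is periodic. Poisson summation gives $\|\vartheta\|^2=\sqrt{n/2}\,e^{nk_y^2/2\pi}\,\Theta$, where
\begin{equation}
\Theta=\sum_{a,b\in\mathbb Z}(-1)^{nab}e^{-\pi n(a^2+b^2)/2-in(ak_x+bk_y)} .
\end{equation}
For large $n$, $\Theta$ is close to $1$, so $\vartheta$ never vanishes. Since $\vartheta$ is holomorphic in $k_y+ik_x$,
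\begin{equation}
\tr g=|\Omega|=\tfrac12\nabla^2\ln\|\vartheta\|^2=\frac{n}{2\pi}\big[1+O(ne^{-\pi n/2})\big].
\end{equation}
Thus $|C|=n$, and we can fix $n$ so that $P_0$ satisfies the last two inequalities in Eq.~\eqref{eq:geom}. These inequalities are stable under changes of the projector that are small together with their first derivatives, that is, small in the $C^1$ norm.

In Appendix~\ref{B} we construct $n$-component trigonometric polynomials $\psi$ and $\alpha$ with two properties. First, $\psi$ vanishes only at $\Gamma$, where $\alpha\ne0$. Second, as $\epsilon\to0^+$, the matrix
\begin{equation}
Q_\epsilon=\frac{\psi\psi^\dagger+\epsilon\,\alpha\alpha^\dagger}{D_\epsilon},\qquad
D_\epsilon=\|\psi\|^2+\epsilon\|\alpha\|^2,
\label{eq:Q}
\end{equation}
converges in $C^1$ to a rank-one projector $P$, which can be chosen as close to $P_0$ in $C^1$ as we wish. The lowest band of $-Q_\epsilon$ therefore has $W\to0$ and $\Delta\to1$, and its projector tends to $P$ in $C^1$.

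Since $D_\epsilon>0$ everywhere, $-Q_\epsilon$ is a Schur complement of the form \eqref{eq:schur}, namely that of
\begin{equation}
\begin{pmatrix}0&\psi&\sqrt\epsilon\,\alpha\\ \psi^\dagger&D_\epsilon&0\\ \sqrt\epsilon\,\alpha^\dagger&0&D_\epsilon\end{pmatrix}.
\end{equation}
This matrix has $n+2$ components and a finite range that does not depend on $\epsilon$. Elimination turns it into a sequence of fixed range with $W/\Delta\to0$.

Finally, we replace $\bk$ by $r\bk$. This multiplies $C$, $\Omega$, and $g$ by $r^2$ and preserves the two geometric inequalities. By Eq.~\eqref{eq:cost}, chains reduce the model to NN hopping with at most $Kr$ components in total, where $K$ depends only on $\gamma$. A second elimination, with $r=\lfloor N/K\rfloor$, gives $|C|=n\lfloor N/K\rfloor^2$ and proves Eq.~\eqref{eq:geom}.

\section{Realization with SU($N$) gauge fields}\label{IV}

We now require the hopping to be that of a homogeneous gauge field,
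\begin{equation}
\cH(\bk)=-t\sum_{\mu=x,y}\left(U_\mu e^{ik_\mu}+{\rm H.c.}\right)+Z,
\label{eq:gauge}
\end{equation}
with $U_\mu=e^{-iA_\mu}\in{\rm SU}(N)$. The constant Hermitian matrix $Z$ describes Zeeman shifts and on-site couplings between internal states. The models of Ref.~\cite{ZY} have $Z=0$.

The on-site term is indispensable. The coefficient of $e^{iNk_x}$ in $\det(\cH-E)$ has modulus $t^N$, so $|\det(\cH-E)|\ge t^N$ at some momentum. For $Z=0$ the spectrum lies in $[-4t,4t]$. Choosing $E$ at the center of the lowest band gives $t^N\le(W/2)(8t)^{N-1}$. Since $\Delta\le8t$,
\begin{equation}
W/\Delta\ge2\cdot8^{-N}\qquad(Z=0).
\label{eq:pure}
\end{equation}
No pure gauge field is arbitrarily flat at fixed $N$.

\subsection{Designed gauge fields}

Let $h$ be any $n$-component NN Hamiltonian with matrices $M$ and $T_\mu$. Choose $t\ge\max_\mu\|T_\mu\|$, put $X_\mu=-T_\mu/t$, and take the unitary dilation~\cite{Halmos}
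\begin{equation}
U_\mu=\begin{pmatrix}X_\mu&(1-X_\mu X_\mu^\dagger)^{1/2}\\(1-X_\mu^\dagger X_\mu)^{1/2}&-X_\mu^\dagger\end{pmatrix}.
\end{equation}
Multiplying the last column by a phase makes $\det U_\mu=1$ without changing the block $X_\mu$. With $Z=M\oplus\lambda\mathbb I_n$ and $\lambda\to\infty$, the lowest $n$ bands of Eq.~\eqref{eq:gauge} converge to those of $h$, as in Sec.~\ref{III}. Hence SU(6) gauge fields already support arbitrarily flat Chern bands, and SU($N$) gauge fields reach $|C|\simeq N^2/32$ at large $N$.

\subsection{The Hofstadter-type gauge field}

The links can also be left exactly as in Ref.~\cite{ZY}, where they are the shift and clock matrices up to phases. We need only the relation $U_xU_y=\omega U_yU_x$, where $\omega$ is a primitive $N$th root of unity.

Conjugation by $U_x$ multiplies $U_yU_x^{-2}$ by $\omega$. The latter matrix therefore has $N$ distinct eigenvalues, with orthonormal eigenvectors $|j\rangle=U_x^j|0\rangle$. Up to phases, $U_x$ shifts $j$ by $1$ and $U_y$ shifts it by $2$, modulo $N$.

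For $n\le N/5$, let $J$ be the $N\times n$ matrix with columns $|0\rangle,|5\rangle,\dots,|5n-5\rangle$. The five isometries $J$, $U_x^{\pm1}J$, and $U_y^{\pm1}J$ have mutually orthogonal ranges. Given $h$ as above, define
\begin{equation}
J_\theta=J-\theta\sum_\mu U_\mu JT_\mu^\dagger,\qquad I_\theta=J_\theta(J_\theta^\dagger J_\theta)^{-1/2}.
\end{equation}
Orthogonality implies $J_\theta^\dagger J_\theta=1+O(\theta^2)$ and
\begin{equation}
I_\theta^\dagger U_\mu I_\theta=-\theta T_\mu+O(\theta^2).
\end{equation}
We now choose
\begin{equation}
Z=t\theta\,I_\theta MI_\theta^\dagger+\lambda\,(1-I_\theta I_\theta^\dagger).
\end{equation}
As $\lambda\to\infty$, the low-energy Hamiltonian becomes
\begin{equation}
I_\theta^\dagger\cH(\bk)I_\theta=t\theta\,[h(\bk)+O(\theta)],
\end{equation}
where the error is itself an NN Hamiltonian. Taking $\theta$ small reproduces $W/\Delta$, $\Omega$, and $g$ of $h$ to any accuracy, and reproduces $C$ exactly.

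An on-site matrix alone therefore turns the model of Ref.~\cite{ZY} into an arbitrarily flat Chern band for every $N\ge15$, with $|C|\simeq N^2/200$ at large $N$. Equation~\eqref{eq:geom} also holds for both types of gauge field, with a smaller constant $c_\gamma$.

\section{Discussions and conclusions}\label{V}

We have shown that the flatness ratio of an isolated Chern band is unbounded at fixed hopping range and a fixed number of components. For NN hopping on the square lattice, three components are necessary and sufficient. The largest Chern number of an arbitrarily flat band grows as $N^2$, in contrast to the linear growth of the flat-band families in Refs.~\cite{ZY,Yang,Trescher}. This growth is compatible with nearly uniform Berry curvature, nearly ideal geometry, and SU($N$) link variables.

There is no conflict with Ref.~\cite{Chen}, but that theorem identifies a price. Put the zero of energy at $\min E_1$, and let $\|\cH\|=\max E_N$. At fixed $N$ and range, the Hamiltonians with $\|\cH\|=1$ form a compact set. If $W/\Delta\to0$ while $\Delta/\|\cH\|$ stayed bounded below, a subsequence would converge to an isolated, exactly flat band with the same Chern number. Every arbitrarily flat sequence with $C\ne0$ must therefore have $\Delta/\|\cH\|\to0$. The usual expectation of a maximal flatness ratio is correct when $\Delta/\|\cH\|$ is bounded below, and it fails without that condition.

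In the three-component model the price is moderate, since $W/\Delta\le\Lambda^{-2}$ with $\|\cH\|/\Delta=O(\Lambda^2)$. The large-$N$ constructions involve further separations of energy scales, which we have not optimized. When many internal states are available and $|C|=N$ suffices, the pure gauge fields of Ref.~\cite{ZY} remain the more economical way to keep a large gap.

Several questions remain open. The constants in Eq.~\eqref{eq:main} differ by a factor of about $32$, and we have not determined how $c_\gamma$ depends on $\gamma$. Our results also concern only the single-particle problem. They provide an arbitrarily wide window $W\ll V\ll\Delta$ for an interaction of strength $V$, and it would be interesting to find which fractional or superfluid phases occupy it.

\appendix

\section{Upper bound on the Chern number}\label{A}

Let $\cH$ be an NN Hamiltonian with $\Delta>0$. For $w>0$, put $E_0=\min E_1-w$, $G=(\cH-E_0)^{-1}$, and $S=G/\|G\|_F$, where $\|\cdot\|_F$ is the Frobenius norm. Then $S$ maps the Brillouin zone into the unit sphere of Hermitian matrices.

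By the spherical Crofton formula~\cite{Santalo}, the area of this map, counted with multiplicity, is $2\pi$ times the mean number of solutions of
\begin{equation}
\tr B_1S(\bk)=\tr B_2S(\bk)=0 ,
\end{equation}
where $B_1$ and $B_2$ are independent isotropic Gaussian Hermitian matrices. By Sard's theorem, the solutions are almost surely nondegenerate.

In these equations we may replace $S$ by the adjugate of $\cH-E_0$. Its entries are Laurent polynomials in $e^{ik_x}$ and $e^{ik_y}$ with exponents in the square $|R_x|+|R_y|\le N-1$. Bernstein's theorem~\cite{Bernstein} bounds the number of isolated solutions by twice the area of this square, which is $4(N-1)^2$. Hence
\begin{equation}
{\rm Area}(S)\le8\pi(N-1)^2 .
\end{equation}

The band projector $P$ is the top eigenprojector of $S$. The other eigenvalues of $S$ are positive and at most $\rho=(W+w)/(W+w+\Delta)$ times the top one. They are thus separated from it by at least $\kappa=(1-\rho)/\sqrt{1+N\rho^2}$. First-order perturbation theory gives $\|dP\|_F\le\|dS\|_F/\kappa$. Using $2\sqrt{\det g}\ge|\Omega|$~\cite{Roy}, we find
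\begin{equation}
2\pi|C|\le\int2\sqrt{\det g}\,d^2k={\rm Area}(P)\le\frac{8\pi(N-1)^2}{\kappa^2}.
\end{equation}
Letting $w\to0$ and then $W/\Delta\to0$ gives $\kappa\to1$, and so $|C|\le4(N-1)^2$.

\section{Approximation of a smooth projector}\label{B}

Let $P_0$ be a smooth rank-one projector with $|C|=n\ge1$. We approximate it by a continuous rational projector, an object familiar from critical flat bands~\cite{DR,Li} and from real algebraic geometry~\cite{KK}, and then regularize the latter.

The line bundle of $P_0$ is trivial once $\Gamma$ is removed. Near $\Gamma$, a trivializing section winds $\pm n$ times relative to a smooth nonvanishing local section $v_0$. Multiplying by a suitable scalar function, we obtain a smooth section $\Psi$ that vanishes only at $\Gamma$ and equals $u^nv_0$ on a small disk around it. For the opposite winding, $u$ is replaced by $u^*$ throughout.

Choose a smooth periodic vector $\alpha_0$ equal to $v_0$ on this disk. Then $\beta_0=(\Psi-u^n\alpha_0)/m^{n+1}$ vanishes on the disk and is smooth. Approximate $\alpha_0$ and $\beta_0$ in $C^1$ by trigonometric polynomials $\alpha$ and $\beta$, and set
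\begin{equation}
\psi=u^n\alpha+m^{n+1}\beta .
\end{equation}
Outside the disk, $\psi$ is $C^1$-close to $\Psi$. Inside it,
\begin{equation}
\psi/u^n=\alpha+\zeta\beta,\qquad \zeta=m^{n+1}/u^n .
\end{equation}
Since $\zeta=O(|\bk|^{n+2})$ and $\nabla\zeta=O(|\bk|^{n+1})$, this vector is $C^1$-close to $v_0$. Thus $\psi$ vanishes only at $\Gamma$, and $P=\psi\psi^\dagger/\|\psi\|^2$ extends to a $C^1$ projector as close to $P_0$ as desired.

It remains to show that $Q_\epsilon\to P$ in $C^1$. This is immediate outside any neighborhood of $\Gamma$, where $\|\psi\|$ is bounded below. Near $\Gamma$, let $P_\alpha$ project onto $\alpha$. Then
\begin{equation}
Q_\epsilon-P=p_\epsilon(P_\alpha-P),\qquad p_\epsilon=\frac{\epsilon}{\epsilon+\|\psi\|^2/\|\alpha\|^2}.
\end{equation}
Here $0\le p_\epsilon\le1$ and, uniformly in $\epsilon$,
\begin{equation}
\nabla p_\epsilon=-p_\epsilon(1-p_\epsilon)\nabla\ln\frac{\|\psi\|^2}{\|\alpha\|^2}=O(1/|\bk|).
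\end{equation}
Moreover, $P_\alpha-P=O(|\bk|^{n+2})$, and its gradient is $O(|\bk|^{n+1})$. The $C^1$ norm of $Q_\epsilon-P$ on a disk of radius $k_0$ is therefore $O(k_0^{n+1})$, uniformly in $\epsilon$. Taking $\epsilon\to0$ and then $k_0\to0$ completes the proof.

\end{document}
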